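\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Sharp threshold for sparse IQP circuits]{Sharp threshold for anticoncentration and the Porter--Thomas law in sparse IQP circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
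We determine how many gates a sparse random IQP circuit needs in order to anticoncentrate. In the ensemble of Bremner, Montanaro and Shepherd, each pair of $n$ qubits receives a gate with probability $\frac{\gamma \log n}{n}$. We prove that the rescaled output probabilities follow the Porter--Thomas law if $\gamma>2$, follow the product of this law and a lognormal law if $\gamma=2$, and tend to zero in probability if $\gamma<2$. Earlier results in this range bounded the second moment, and numerical work had suggested that no fixed $\gamma$ gives the Porter--Thomas law. Our theorem locates the threshold to within $O(n)$ gates. It applies to gates on any fixed number of qubits, with dyadic or continuous angles. As an application, we show that the same circuits produce approximate state designs of every fixed order with half as many gates, and that this threshold is also sharp.
\end{abstract}
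\maketitle

\section{Introduction} \label{Sec1}

For $q \in \{2,4,8,\ldots\}$, let $\bT_q$ be the subgroup of order $q$ in $\bR/2\pi\bZ$, and let $\bT_\infty=\bR/2\pi\bZ$. Fix an integer $D \ge 2$ and $q,r \in \{2,4,8,\ldots\} \cup \{\infty\}$, and let $p=p_n \in [0,1]$. Choose the following angles independently. For each $v \in [n]=\{1,\ldots,n\}$, the angle $\theta_v$ is uniform in $\bT_r$. For each $D$-element set $e \subseteq [n]$, the angle $\varphi_e$ is drawn uniformly from $\bT_q$ with probability $p$, and is set to $0$ otherwise. For $x \in \{0,1\}^n$, write $x_e=\prod_{v \in e}x_v$ and
$$
F(x)=\sum_{v} \theta_v x_v+\sum_{e} \varphi_e x_e.
$$
The \emph{sparse IQP circuit of type $(D,q,r)$} starts from $|0^n\rangle$, applies a Hadamard gate to every qubit, applies the diagonal unitary $|x\rangle \mapsto e^{iF(x)}|x\rangle$, applies the Hadamard gates again, and measures. The outcome $z \in \{0,1\}^n$ has probability $2^{-n}X(z)$, where
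$$
X(z)=2^{-n}\Big| \sum_{x \in \{0,1\}^n} (-1)^{z \cdot x}e^{iF(x)} \Big|^2.
$$
The law of $X(z)$ does not depend on $z$. We write $X=X(0)$, and note that $\bE X=1$. The ensemble \emph{anticoncentrates} if there are $a,b>0$ such that $\bP(X \ge a) \ge b$ for all large $n$.

Throughout, the type is assumed to be \emph{non-Clifford}, that is, $D \ge 3$ or $q \ge 4$ or $r \ge 8$. We call it \emph{real} if $q=r=2$, and \emph{complex} otherwise. The \emph{Porter--Thomas variable} $\xi$ is exponential with mean $1$ in the complex case, and is the square of a standard Gaussian in the real case. Its $k$-th moment $\mu_k$ is $k!$ and $(2k-1)!!$, respectively.

We begin with the known results. Anticoncentration is the property that turns additive approximations of output probabilities into multiplicative ones, and the standard argument for the classical hardness of IQP sampling relies on it \cite{BMS16}. Bremner, Montanaro and Shepherd introduced sparse circuits and showed that $O(n \log n)$ gates suffice. The collision probability $2^{-n}\bE X^2$ is the quantity that they estimate.

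\begin{thm} \label{thm_BMS}
(\cite[Lemma 6]{BMS17}) Let the type be $(2,4,8)$ and let $p=\frac{\gamma \log n}{n}$. If the constant $\gamma$ is large enough, then $\bE X^2$ is bounded, and hence the ensemble anticoncentrates.
\end{thm}

These circuits have since become a standard proposal for quantum advantage; see \cite{PLS23, HKB24, PBL26}. Hangleiter et al.\ \cite{HKB24} improved the constant for a related sparse ensemble. For continuous angles, the following bound is due to Shen, Pielawa, Dunjko and Wang.

\begin{thm} \label{thm_SPDW}
(\cite{SPDW26}; see also \cite[Section III.b]{PBL26}) Let the type be $(2,\infty,\infty)$ and let $p=\frac{\gamma \log n}{n}$ with $\gamma>2$. Then the ensemble anticoncentrates.
\end{thm}

For a dense ensemble, Dalzell, Harrow, Koh and La Placa computed all the moments.

\begin{thm} \label{thm_DHKL}
(\cite[Appendix C]{DHKL20}) Let $f$ be a uniformly random polynomial of degree at most $3$ in $n$ variables over $\bF_2$. Then for every $k$, the $k$-th moment of $2^{-n}(\sum_x (-1)^{f(x)})^2$ tends to $(2k-1)!!$.
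\end{thm}

These results leave two questions. The first is where anticoncentration really begins. Divergence of the second moment does not answer this, since it could be caused by rare circuits. The second is when the output becomes Porter--Thomas. Park and Kastoryano \cite{PK22} studied both numerically. They reported a regime that anticoncentrates without being Porter--Thomas, and they read their data as showing that the Porter--Thomas law is not reached at $p=\frac{\gamma \log n}{n}$ for any fixed $\gamma$ \cite[Appendix C]{PK22}.

We answer both questions for every type. Put
$$
\lambda=p\binom{n-1}{D-1}, \qquad \beta=2^{1-D}, \qquad \kappa=2\beta(1-\beta), \qquad c_n=\kappa\lambda-\log n.
$$
Thus $\lambda$ is the expected number of $D$-qubit gates drawn on a given qubit. Let $\nu=\frac12$ in the complex case and $\nu=1$ in the real case.

\begin{thm} \label{main thm}
Consider sparse IQP circuits of a fixed non-Clifford type $(D,q,r)$.
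\begin{enumerate}[label=(\alph*)]
\item (Above the threshold) If $c_n \to +\infty$, then $X$ converges in distribution to $\xi$.
\item (Critical window) If $c_n \to c \in \bR$ and $(D,q) \ne (2,2)$, then $X$ converges in distribution to $\xi e^{N-\sigma^2/2}$. Here $N$ is a centered Gaussian of variance $\sigma^2=\nu e^{-c}$, independent of $\xi$.
\item (Below the threshold) If $c_n \to -\infty$, then $X \to 0$ in probability, and the total variation distance between the output distribution and the uniform distribution tends to $1$ in probability.
\end{enumerate}
In each case, the empirical measure $2^{-n}\sum_z \delta_{X(z)}$ of a single random circuit converges weakly, in probability, to the same limit.
\end{thm}

The pair $(D,q)=(2,2)$, which gives Erd\H{o}s--R\'enyi graph states, is left out of (b) because its interaction graph has isolated vertices in the window. The next statement has no exception.

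\begin{cor} \label{cor_iff}
The ensemble anticoncentrates if and only if $c_n$ is bounded below. The variable $X$ converges in distribution to $\xi$ if and only if $c_n \to +\infty$.
\end{cor}

For $D=2$ we have $\kappa=\frac12$, so Theorem \ref{main thm} takes the following form for the ensembles of Theorems \ref{thm_BMS} and \ref{thm_SPDW}.

\begin{cor} \label{cor_BMS}
Let the type be $(2,4,8)$ or $(2,\infty,\infty)$, and let $p=\frac{\gamma \log n}{n}$. If $\gamma>2$, then $X$ is asymptotically exponential with mean $1$. If $\gamma=2$, then $X$ converges in distribution to $\xi e^{N-1/4}$, where $N$ has variance $\frac12$. If $\gamma<2$, then $X \to 0$ in probability.
\end{cor}

\begin{rmk}
The intermediate regime of \cite{PK22} therefore exists, but asymptotically it is only the window $p=\frac{2\log n+O(1)}{n}$. For $\gamma>2$, the histogram of a typical circuit over any fixed set of bins converges to the Porter--Thomas histogram. For type $(3,2,2)$, the phase $F/\pi$ is a sparse random cubic polynomial over $\bF_2$ and $\kappa=\frac38$. The Gaussian behaviour of Theorem \ref{thm_DHKL} then begins at $\frac49 n\log n$ cubic monomials.
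\end{rmk}

Our application concerns the state $|\psi_F\rangle=2^{-n/2}\sum_x e^{iF(x)}|x\rangle$. Let $\Psi_k=\bE\,(|\psi_F\rangle\langle\psi_F|)^{\otimes k}$, and let $\Psi_k^{\mathrm{Haar}}$ be the same average for a Haar random state. Higher moments of dense diagonal circuits were studied in \cite{NHKW17}. Zhang, Chen, You and Zhou \cite{ZCYZ26} obtained relative-error $2$- and $3$-designs from sparse Clifford phase circuits followed by local Clifford gates. For additive error we find the exact threshold, at every order.

\begin{thm} \label{main thm_design}
Let the type be complex, and fix $k \ge 2$. Then
$$
\lim_{n \to \infty} \tfrac12 \big\| \Psi_k-\Psi_k^{\mathrm{Haar}} \big\|_1=
\begin{cases}
0 & \text{if } 2\kappa\lambda-\log n \to +\infty,\\
1 & \text{if } 2\kappa\lambda-\log n \to -\infty.
\end{cases}
$$
\end{thm}

In particular, for $1<\gamma<2$ the ensemble of \cite{BMS17} is an approximate state design of every fixed order, although it does not anticoncentrate.

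Parts (a) and (b) of Theorem \ref{main thm} are proved by the method of moments. The moments of $X$ itself are as follows.

\begin{thm} \label{main thm_moment}
In cases (a) and (b) of Theorem \ref{main thm}, with $\sigma=0$ in case (a), we have for every $k \ge 1$
$$
\lim_{n \to \infty} \bE X^k=\mu_k \exp\Big(\binom{k}{2}\sigma^2\Big).
$$
\end{thm}

We write each moment as a sum over colourings of the qubits, in which a $D$-set is penalized when a certain multilinear form does not vanish on its colours. To bound the error term we use the decomposition of Jung, Lee and Yu \cite[Section 4]{JLY26} for moments of random cokernels, which sorts the terms according to whether the frequent values form a maximal isotropic set. Here the maximal isotropic sets are Wick pairings; for cubic polynomials this appears in \cite{DHKL20}. Inside the window the vertices with an exceptional colour contribute to the main term, so we count them asymptotically.

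The moments in Theorem \ref{main thm_moment} grow like those of a lognormal law, too fast for the usual moment criterion. We therefore compute the joint moments of $X$ and the sum $M$ of the one-qubit biases, and condition on $M$. This is similar to small subgraph conditioning \cite{Jan95}. The same statistic gives part (c). One-qubit marginals were used against shallow circuits in \cite{BCG21}. A product of a Porter--Thomas and a lognormal variable also appears for random matrix product states \cite{LDT25}. None of the results on circuits quoted above is needed in the proofs.

In Section \ref{Sec2} we express all the moments through one partition function and state its asymptotics. Sections \ref{Sec3} and \ref{Sec4} treat its main term and its error term. Section \ref{Sec5} passes from moments to limit laws. Section \ref{Sec6} shows that the threshold is sharp, and Section \ref{Sec7} proves Theorem \ref{main thm_design}.

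\section{The moment} \label{Sec2}

\subsection{Setting} \label{Sub21}
We use the following notation. A congruence modulo $\infty$ means an equality. Implied constants may depend on the type, on $k$ and on the limit of $c_n$, but not on $n$.
\begin{itemize}
\item Fix $k \ge 1$ and the index set $I=\{1^+,\ldots,k^+,1^-,\ldots,k^-\}$. For $g,h \in \{0,1\}^I$, let $gh$ be the coordinatewise product and $g \oplus h$ the sum modulo $2$.
\item The \emph{signed weight} of $g$ is $s(g)=\sum_{a=1}^k (g(a^+)-g(a^-))$. The set of \emph{colours} is
$$
\Omega=\{g \in \{0,1\}^I : s(g) \equiv 0 \pmod r\}.
$$
\item For a \emph{colouring} $\mb{g}=(g_1,\ldots,g_n) \in \Omega^n$, a $D$-set $e$ is \emph{frustrated} if $s(\prod_{v \in e}g_v) \not\equiv 0 \pmod q$. Let $b(\mb{g})$ be the number of frustrated sets.
\item Let $H$ be the binary entropy function, with natural logarithms. Fix $\ep \in (0,2^{-k-1})$ so small that $\alpha=\ep|\Omega|$ satisfies
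\begin{equation} \label{eq_eps}
\alpha<\tfrac12, \qquad e^{H(\alpha)}|\Omega|^{\alpha}(1-2^{-k})<1.
\end{equation}
Put $\eta=\frac18(\ep/2)^{D-1}$.
\end{itemize}

\subsection{Moment formula} \label{Sub22}
For $S \subseteq [n]$, define the real number
\begin{equation} \label{eq_fourier}
\wh{X}(S)=2^{-n}\sum_{x} e^{i(F(x)-F(x \oplus 1_S))}.
\end{equation}
Then $X(z)=\sum_S \wh{X}(S)(-1)^{z \cdot 1_S}$ and $\wh{X}(\emptyset)=1$. For a parameter $\rho$, put
\begin{equation} \label{eq_noise}
X_\rho(z)=\sum_S \rho^{|S|}\wh{X}(S)(-1)^{z \cdot 1_S}
=2^{-n}\sum_{x,y} \rho^{|x \oplus y|}(-1)^{z \cdot (x+y)}e^{i(F(x)-F(y))},
\end{equation}
where $|\cdot|$ is the Hamming weight. We have $X_1(z)=X(z)$, and we define
$$
M(z)=\frac{\partial}{\partial \rho}X_\rho(z)\Big|_{\rho=0}=\sum_{v} \wh{X}(\{v\})(-1)^{z_v}, \qquad M=M(0).
$$
Since $\pi \in \bT_r$, adding $\pi z \cdot x$ to $F(x)$ preserves the law of $F$. It multiplies $\wh{X}(S)$ by $(-1)^{z \cdot 1_S}$. We call this the \emph{shift symmetry}.

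For a weight function $\omega:\Omega \to [0,1]$, define
$$
Z_n(\omega)=2^{-kn}\sum_{\mb{g} \in \Omega^n} (1-p)^{b(\mb{g})}\prod_{v=1}^n \omega(g_v), \qquad \text{with } 0^0=1.
$$

\begin{lem} \label{lem_formula}
Let $\rho_1,\ldots,\rho_k \in [0,1]$ and $J \subseteq [k]$, and let $z$ be uniform in $\{0,1\}^n$ and independent of $F$. Then
$$
\bE\Big(\prod_{a \notin J}X_{\rho_a}(0)\prod_{a \in J}X_{\rho_a}(z)\Big)=Z_n(\omega_{\rho,J}),
$$
where
$$
\omega_{\rho,J}(g)=\mb{1}\Big\{\sum_{a \in J}(g(a^+)+g(a^-)) \text{ is even}\Big\}\prod_{a=1}^k \rho_a^{|g(a^+)-g(a^-)|}.
$$
In particular, $\bE X^k=Z_n(1)$.
\end{lem}

\begin{proof}
Expand the $a$-th factor by \eqref{eq_noise}, with summation variables $x^a,y^a$. Set $g_v(a^+)=x^a_v$ and $g_v(a^-)=y^a_v$. Then
$$
\sum_{a=1}^k (F(x^a)-F(y^a))=\sum_v \theta_v s(g_v)+\sum_e \varphi_e\, s\Big(\prod_{v \in e}g_v\Big).
$$
The average over $\theta_v$ is the indicator of $g_v \in \Omega$. The average over $\varphi_e$ is $1-p$ if $e$ is frustrated, and $1$ otherwise. The powers of the $\rho_a$ and the average over $z_v$ give $\omega_{\rho,J}(g_v)$.
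\end{proof}

\subsection{A general formula} \label{Sub23}
A \emph{pairing} $P$ is a partition of $I$ into $k$ pairs. In the complex case we require each pair to have the form $\{a^+,b^-\}$. In both cases there are $\mu_k$ pairings. We say that $g$ \emph{splits} a pair $A$ if $g$ is not constant on $A$. Let $W_P \subseteq \Omega$ be the set of the $2^k$ vectors that split no pair of $P$. The \emph{cost} of a colour $g \notin W_P$ is
$$
\kappa_P(g)=\bP\big(s(gh_2 \cdots h_D) \not\equiv 0 \pmod q\big),
$$
where $h_2,\ldots,h_D$ are independent and uniform in $W_P$. Put $\partial W_P=\{g \in \Omega \setminus W_P : \kappa_P(g)=\kappa\}$.

\begin{thm} \label{thm_general}
Suppose that $e^{-c_n}=ne^{-\kappa\lambda} \to t \in [0,\infty)$. Then for every $\omega:\Omega \to [0,1]$,
$$
\lim_{n \to \infty}Z_n(\omega)=\sum_{P:\ \omega \equiv 1 \text{ on } W_P} \exp\Big(t\,2^{-k}\sum_{g \in \partial W_P}\omega(g)\Big).
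$$
\end{thm}

The case $t=0$ will follow from the case $t>0$. Until the end of Section \ref{Sub42} we therefore assume $t>0$. Since $\kappa \le \frac12$, for large $n$ we then have
\begin{equation} \label{eq_range}
\log n \le \lambda=O(\log n), \qquad p=O\Big(\frac{\log n}{n}\Big).
\end{equation}

\section{Main term of the moments} \label{Sec3}

\subsection{Maximal isotropic sets and their costs} \label{Sub31}
A set $W \subseteq \Omega$ is \emph{isotropic} if $s(g_1 \cdots g_D) \equiv 0 \pmod q$ for all $g_1,\ldots,g_D \in W$, not necessarily distinct.

\begin{lem} \label{lem_iso}
An isotropic set has at most $2^k$ elements. The isotropic sets with exactly $2^k$ elements are the sets $W_P$.
\end{lem}

\begin{proof}
Each $W_P$ is closed under products. The signed weight is zero on it in the complex case, and even in the real case. Hence $W_P$ is isotropic.

Let $W$ be isotropic. Taking $g_1=g$ and $g_2=\cdots=g_D=h$ shows that $s(gh) \equiv 0 \pmod q$ for all $g,h \in W$. Thus $W \subseteq W^\perp$ for the standard inner product on $\bF_2^I$, and so $|W| \le 2^k$. Suppose that equality holds. Then $W$ is a subspace and $W=W^\perp$.

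We claim that $s(fgh)$ is even for all $f,g,h \in W$. For $D \ge 3$ this follows from the definition. For $D=2$ we use the identity
\begin{equation} \label{eq_polar}
2s(gh)=s(g)+s(h)-s(g \oplus h).
\end{equation}
We have $s(gh) \equiv 0 \pmod 4$ for all $g,h \in W$: by isotropy if $q \ge 4$, and by \eqref{eq_polar} if $r \ge 8$. Applying \eqref{eq_polar} to $fg$ and $fh$ gives
$$
2s(fgh)=s(fg)+s(fh)-s(f(g \oplus h)) \equiv 0 \pmod 4,
$$
which proves the claim.

It follows that $gh \in W^\perp=W$ for $g,h \in W$. The all-ones vector also lies in $W^\perp$, because every colour has even weight. So $W$ is a Boolean algebra of subsets of $I$ with $k$ atoms. The atoms have even size and partition $2k$ points, so they are pairs. In the complex case $q \ge 4$ or $r \ge 4$, and hence $s(g) \equiv 0 \pmod 4$ on $W$. This forces each atom to have the form $\{a^+,b^-\}$.
\end{proof}

\begin{lem} \label{lem_cost}
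Let $P$ be a pairing. Then $\kappa_P(g) \ge \kappa$ for every $g \in \Omega \setminus W_P$. If $(D,q)=(2,2)$, then equality always holds. Otherwise every $g \in \partial W_P$ splits exactly two pairs, and any two pairs of $P$ are split by exactly $\nu 2^k$ elements of $\partial W_P$.
\end{lem}

\begin{proof}
For $A \in P$, put $\delta_A=s(g1_A)$. This number is odd exactly when $g$ splits $A$, and in the complex case it lies in $\{0,\pm1\}$. The number $j$ of split pairs is positive, and it is even because $s(g)=\sum_A \delta_A$ is even. The values $u_A$ of $h_2 \cdots h_D$ on the pairs $A$ are independent Bernoulli variables with mean $\beta$, and $s(gh_2 \cdots h_D)=\sum_A \delta_Au_A$. Hence
\begin{equation} \label{eq_cost}
\kappa_P(g) \ge \bP\Big(\sum_A \delta_Au_A \text{ is odd}\Big)=\frac{1-(1-2\beta)^j}{2} \ge \frac{1-(1-2\beta)^2}{2}=\kappa.
\end{equation}

Let $q=2$, so that the first inequality is an equality. If $D=2$, the second is an equality too. If $D \ge 3$, it is an equality exactly when $j=2$. For $r=2$, all four ways of splitting two given pairs give colours. For $r \ge 4$, only the two ways in which the $\delta_A$ have opposite signs do.

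Let $q \ge 4$. If two split pairs have the same sign, then $\sum_A \delta_Au_A=\pm2$ with positive probability, and the first inequality in \eqref{eq_cost} is strict. Otherwise $j=2$ and the signs are opposite. Every such vector is a colour, and its cost is $\kappa$.

Finally, there are $2^{k-2}$ choices for the values on the remaining pairs. This gives $4 \cdot 2^{k-2}$ colours in the real case and $2 \cdot 2^{k-2}$ in the complex case.
\end{proof}

\subsection{Regular colourings} \label{Sub32}
Given $P$ and $\mb{g}$, a vertex $v$ is a \emph{defect} if $g_v \notin W_P$. Let $S$ be the set of defects. We call $\mb{g}$ \emph{balanced} if the proportion of each colour of $W_P$ among the vertices outside $S$ is within $n^{-\eta}$ of $2^{-k}$. We call it \emph{$P$-regular} if it is balanced and $|S| \le n^{1-4\eta}$.

Fix $S$ with $|S| \le n/2$, and colour the other vertices independently and uniformly from $W_P$. By Hoeffding's inequality,
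\begin{equation} \label{eq_hoeffding}
\bP(\text{the colouring is not balanced}) \le 2^{k+1}\exp(-n^{1-2\eta}).
\end{equation}

\begin{prop} \label{prop_main}
The contribution of the $P$-regular colourings to $Z_n(\omega)$ tends to
$$
\exp\Big(t\,2^{-k}\sum_{g \in \partial W_P}\omega(g)\Big)
$$
if $\omega \equiv 1$ on $W_P$, and to $0$ otherwise.
\end{prop}

\begin{proof}
Let $\mb{g}$ be $P$-regular. Every frustrated set contains a defect, since $W_P$ is isotropic. Each colour of $W_P$ is used $(2^{-k}+O(n^{-\eta}))n$ times. So the number of frustrated sets whose only defect is $v$ equals $(\kappa_P(g_v)+O(n^{-\eta}))\binom{n-1}{D-1}$. At most $|S|^2n^{D-2} \le |S|n^{D-1-4\eta}$ sets contain two or more defects. By \eqref{eq_range}, we obtain, uniformly in $\mb{g}$,
$$
(1-p)^{b(\mb{g})}=\prod_{v \in S}\exp\big(-\lambda\kappa_P(g_v)+O(n^{-\eta}\log n)\big).
$$
Now sum over $S$ and over the colours. For a suitable constant $C$, the contribution lies between the two sums
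$$
\sum_{m \le n^{1-4\eta}}\binom{n}{m}\Big(\frac{a_n^{\pm}}{n}\Big)^m Q_{n,m}, \qquad
a_n^{\pm}=e^{\pm Cn^{-\eta}\log n}\,2^{-k}\sum_{g \in \Omega \setminus W_P}\omega(g)\,ne^{-\lambda\kappa_P(g)}.
$$
Here $Q_{n,m}$ is the expectation of $\mb{1}\{\text{balanced}\}\prod_v \omega(g_v)$ over uniform $W_P$-colourings of $n-m$ vertices.

By Lemma \ref{lem_cost}, the quantity $ne^{-\lambda\kappa_P(g)}$ tends to $t$ for $g \in \partial W_P$, and to $0$ for the other $g \notin W_P$. Thus $a_n^{\pm} \to a=t2^{-k}\sum_{g \in \partial W_P}\omega(g)$. Dominated convergence shows that both sums tend to $e^a$ when $Q_{n,m}$ is replaced by $1$.

If $\omega \equiv 1$ on $W_P$, then $Q_{n,m} \to 1$ uniformly in $m$ by \eqref{eq_hoeffding}. Otherwise some colour of $W_P$ has weight less than $1$. A balanced colouring uses it at least $\ep n$ times, so $Q_{n,m} \to 0$ uniformly in $m$.
\end{proof}

\section{Error term of the moments} \label{Sec4}

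\subsection{Proof of Theorem \ref{thm_general}: Basic setting} \label{Sub41}
Let $W(\mb{g})$ be the set of colours that $\mb{g}$ uses at least $\ep n$ times. For large $n$, a $P$-regular colouring has $W(\mb{g})=W_P$, so no colouring is regular for two pairings. By Lemma \ref{lem_iso}, a colouring that is regular for no pairing belongs to one of the following classes:
\begin{enumerate}
\item[$(\mc{E}_1)$] $W(\mb{g})$ is not isotropic;
\item[$(\mc{E}_2)$] $W(\mb{g})$ is isotropic and has fewer than $2^k$ elements;
\item[$(\mc{E}_3)$] $W(\mb{g})=W_P$ for some $P$, and there are more than $n^{1-4\eta}$ defects;
\item[$(\mc{E}_4)$] $W(\mb{g})=W_P$ for some $P$, there are at most $n^{1-4\eta}$ defects, and $\mb{g}$ is not balanced.
\end{enumerate}
Let $E_i(n)=2^{-kn}\sum_{\mb{g} \in \mc{E}_i}(1-p)^{b(\mb{g})}$. This bounds the contribution of $\mc{E}_i$ to $Z_n(\omega)$ for every $\omega$.

\subsection{Proof of Theorem \ref{thm_general}: The four classes} \label{Sub42}
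The first proposition adapts \cite[Section 4.3]{JLY26} to a form in $D$ variables.

\begin{prop} \label{prop_E12}
$E_1(n) \to 0$ and $E_2(n) \to 0$.
\end{prop}

\begin{proof}
Let $\mb{g} \in \mc{E}_1$, and choose $h_1,\ldots,h_D \in W(\mb{g})$ with $s(h_1 \cdots h_D) \not\equiv 0 \pmod q$. At least $(\ep n-D)^D$ ordered tuples of distinct vertices carry these colours. Hence $b(\mb{g}) \ge (\ep/2)^D\binom{n}{D}$ for large $n$. Since $p\binom{n}{D}=\lambda n/D$, it follows from \eqref{eq_range} that
$$
E_1(n) \le |\Omega|^n\exp\big(-(\ep/2)^D D^{-1}n\log n\big) \to 0.
$$

For $\mb{g} \in \mc{E}_2$, at most $\alpha n$ vertices have a colour outside $W(\mb{g})$. We choose $W(\mb{g})$, then these vertices, then all the colours. This gives
$$
E_2(n) \le 2^{-kn}\,2^{|\Omega|}\,e^{H(\alpha)n}\,|\Omega|^{\alpha n}(2^k-1)^n,
$$
which tends to $0$ by \eqref{eq_eps}.
\end{proof}

\begin{prop} \label{prop_E34}
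$E_3(n) \to 0$ and $E_4(n) \to 0$.
\end{prop}

\begin{proof}
Suppose that $W(\mb{g})=W_P$, and let $v$ be a defect. Since $\kappa_P(g_v)>0$, there are $h_2,\ldots,h_D \in W_P$ with $s(g_vh_2 \cdots h_D) \not\equiv 0 \pmod q$. Counting as above, we see that $v$ is the only defect of at least $(\ep/2)^{D-1}\binom{n-1}{D-1}=8\eta\binom{n-1}{D-1}$ frustrated sets. If there are $m$ defects, then $(1-p)^{b(\mb{g})} \le e^{-8\eta\lambda m} \le n^{-8\eta m}$. Therefore
$$
E_3(n) \le \mu_k\sum_{m>n^{1-4\eta}}\binom{n}{m}|\Omega|^m n^{-8\eta m}
\le \mu_k\sum_{m \ge 1}\big(e|\Omega|n^{-4\eta}\big)^m \to 0.
$$

In $\mc{E}_4$, the defects and their colours can be chosen in at most $(1+n|\Omega|)^{n^{1-4\eta}}$ ways. By \eqref{eq_hoeffding},
\begin{equation*}
E_4(n) \le \mu_k2^{k+1}\exp\big(O(n^{1-4\eta}\log n)-n^{1-2\eta}\big) \to 0. \qedhere
\end{equation*}
\end{proof}

Propositions \ref{prop_main}, \ref{prop_E12} and \ref{prop_E34} prove Theorem \ref{thm_general} for $t>0$.

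\subsection{Proof of Theorem \ref{thm_general}: The case $t=0$} \label{Sub43}
Let $K$ be the number of pairings $P$ with $\omega \equiv 1$ on $W_P$. For such a pairing, each colouring in $W_P^n$ contributes $2^{-kn}$. Two distinct sets $W_P^n$ share at most $2^{(k-1)n}$ colourings. Hence $\liminf Z_n(\omega) \ge K$.

For the upper bound, fix $t'>0$ and define $p'$ by $n\exp(-\kappa p'\binom{n-1}{D-1})=t'$. Then $0 \le p' \le p$ for large $n$. Since $Z_n(\omega)$ is nonincreasing in $p$, the case already proved gives $\limsup Z_n(\omega) \le K\exp(t'|\Omega|)$. Letting $t' \to 0$ completes the proof. \qed

\section{From moments to limit laws} \label{Sec5}

In this section we assume the hypothesis of Theorem \ref{main thm}(a) or (b). Put $t=\lim e^{-c_n}$ and $\sigma^2=\nu t$. Let $z$ be uniform and independent of $F$, and write $X'=X(z)$ and $M'=M(z)$. Let $\xi,\xi',N,N'$ be independent, where $\xi,\xi'$ are Porter--Thomas variables and $N,N'$ are centered Gaussians of variance $\sigma^2$. Put $Y=\xi e^{N-\sigma^2/2}$ and $Y'=\xi'e^{N'-\sigma^2/2}$.

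\begin{prop} \label{prop_joint}
Every mixed moment of $(X,X',M,M')$ converges to the corresponding moment of $(Y,Y',N,N')$.
\end{prop}

\begin{proof}
Fix integers $k_0,k_1,j_0,j_1 \ge 0$ with sum $k \ge 1$, and a set $J \subseteq [k]$ of size $k_1+j_1$. Set $\rho_a=1$ for $k_0$ indices outside $J$ and for $k_1$ indices in $J$. Call the other $j=j_0+j_1$ indices \emph{free}, and let their parameters range over $[0,1)$. We say that $a^+$ and $a^-$ lie on the \emph{side} $J$ or $J^c$ that contains $a$. We apply Theorem \ref{thm_general} to $\omega=\omega_{\rho,J}$.

Evaluating $\omega$ on the indicators of the pairs shows that $\omega \equiv 1$ on $W_P$ only if the following two conditions hold:
\begin{itemize}
\item $\{a^+,a^-\} \in P$ for every free $a$;
\item no pair of $P$ meets both sides.
\end{itemize}
These conditions are clearly sufficient, and $\mu_{k_0}\mu_{k_1}$ pairings satisfy them. Fix such a pairing. Put $\rho_A=\rho_a$ if $A=\{a^+,a^-\}$ with $a$ free, and $\rho_A=1$ for the other pairs. A colour that splits exactly the pairs $A$ and $B$ has weight $\rho_A\rho_B$ if they lie on the same side, and weight $0$ otherwise. By Lemma \ref{lem_cost} (which is not needed when $t=0$),
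\begin{equation} \label{eq_generating}
\lim_{n \to \infty}Z_n(\omega_{\rho,J})=\mu_{k_0}\mu_{k_1}\exp\Big(\sigma^2\sum_{\substack{a<b\\ a,b \in J}}\rho_a\rho_b+\sigma^2\sum_{\substack{a<b\\ a,b \notin J}}\rho_a\rho_b\Big).
\end{equation}
The right side is an entire function of the free parameters, and it equals
$$
\bE\Big(Y^{k_0}Y'^{k_1}\prod_{\substack{a \notin J\\ a \text{ free}}}e^{\rho_aN-\rho_a^2\sigma^2/2}\prod_{\substack{a \in J\\ a \text{ free}}}e^{\rho_aN'-\rho_a^2\sigma^2/2}\Big).
$$

The function $Z_n(\omega_{\rho,J})$ is a polynomial in the free parameters with nonnegative coefficients. On the complex unit polydisc its modulus is therefore at most $Z_n(1)$, which is bounded by Theorem \ref{thm_general}. A holomorphic function on the polydisc is determined by its values on $[0,1)^j$. So, by Montel's theorem, \eqref{eq_generating} holds locally uniformly on the open polydisc. We may thus differentiate once in each free parameter at $0$. By Lemma \ref{lem_formula}, this gives
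\begin{equation*}
\lim_{n \to \infty}\bE\big(X^{k_0}X'^{k_1}M^{j_0}M'^{j_1}\big)=\bE\big(Y^{k_0}Y'^{k_1}N^{j_0}N'^{j_1}\big). \qedhere
\end{equation*}
\end{proof}

Theorem \ref{main thm_moment} is the case $k_1=j_0=j_1=0$.

\begin{proof}[Proof of Theorem \ref{main thm}(a) and (b)]
We use the standard fact that a finite measure on $\bR^2$ whose Laplace transform is finite near $0$ is determined by its moments.

The vectors $(X,X',M,M')$ are tight, and all their moments are bounded. Hence any subsequential limit $(U,U',V,V')$ has the mixed moments of $(Y,Y',N,N')$, and $U,U' \ge 0$. For $k_0,k_1 \ge 0$, consider the two finite measures on $\bR^2$ given by
$$
B \mapsto \bE\big(U^{k_0}U'^{k_1};\ (V,V') \in B\big), \qquad B \mapsto \bE\big(Y^{k_0}Y'^{k_1};\ (N,N') \in B\big).
$$
They have the same moments, and the second is a multiple of a Gaussian measure (a point mass if $\sigma=0$). So they are equal. Taking $k_0=k_1=0$ shows that $(V,V')$ has the law of $(N,N')$. The general case then shows that, almost surely, for all $k_0,k_1$,
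$$
\bE\Big(\big(Ue^{\sigma^2/2-V}\big)^{k_0}\big(U'e^{\sigma^2/2-V'}\big)^{k_1} \,\Big|\, V,V'\Big)=\mu_{k_0}\mu_{k_1}.
$$
The law of $(\xi,\xi')$ is determined by its moments, so it is the conditional law of $(Ue^{\sigma^2/2-V},U'e^{\sigma^2/2-V'})$ given $(V,V')$. Thus $(X,X')$ converges in distribution to $(Y,Y')$.

Finally, let $f$ be bounded and continuous, and put $A_n=2^{-n}\sum_z f(X(z))$. By the shift symmetry,
$$
\bE A_n=\bE f(X) \to \bE f(Y), \qquad \bE A_n^2=\bE\big(f(X)f(X')\big) \to (\bE f(Y))^2.
$$
Hence $A_n \to \bE f(Y)$ in probability, which is the assertion about the empirical measure.
\end{proof}

\section{Sharpness of the threshold} \label{Sec6}

Write $m_v=\wh{X}(\{v\})$ and $m_{uv}=\wh{X}(\{u,v\})$, and put $\tau=\sum_v \bE m_v^2=n\,\bE m_1^2$.

\begin{lem} \label{lem_bias}
Suppose that $\lambda=O(\log n)$. Then $\tau \ge (\frac12-o(1))ne^{-\kappa\lambda}$. Moreover, for $u \ne v$,
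$$
\bE(m_um_vm_{uv}) \le (1+o(1))\frac{\tau^2}{n^2}, \qquad \bE m_{uv}^2 \le (1+o(1))\frac{\tau^2}{n^2}.
$$
\end{lem}

\begin{proof}
Let $V=[n] \setminus \{u,v\}$. For $x,w \in \{0,1\}^V$ and $a,b \in \{\pm1\}$, let $N_{a,b}(x,w)$ be the number of $(D-1)$-sets $f \subseteq V$ with $ax_f+bw_f \not\equiv 0 \pmod q$. Define
$$
\Phi(x,w)=\frac14\sum_{\substack{a,b \in \{\pm1\}\\ a+b \equiv 0 \ (\mathrm{mod}\ r)}}(1-p)^{N_{a,b}(x,w)}.
$$
Below, $x,x',w$ are independent and uniform. The number of $D$-sets that contain both $u$ and $v$ is $R=\binom{n-2}{D-2}$, and $pR=\frac{(D-1)\lambda}{n-1}=O(\frac{\log n}{n})$.

By \eqref{eq_fourier}, $m_v$ is the average over $y \in \{0,1\}^n$ of
$$
\exp\Big(i(2y_v-1)\Big(\theta_v+\sum_{e \ni v}\varphi_e\,y_{e \setminus \{v\}}\Big)\Big).
$$
Similarly, $m_{uv}$ is the average of the product of this expression and the corresponding one for $u$, except that the angles $\varphi_e$ with $e \supseteq \{u,v\}$ have other integer coefficients.

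We expand each product of the $m$'s with independent copies of $y$, and average over the angles. Each of the $R$ sets $e \supseteq \{u,v\}$ contributes a factor $1$ or $1-p$. The other angles at $v$, averaged together with the signs $2y_v-1$, contribute a factor $\Phi$. The same holds at $u$. Hence
\begin{equation} \label{eq_Phi}
\bE m_v^2 \ge (1-p)^R\,\bE\Phi, \qquad
\bE(m_um_vm_{uv}) \le \bE\big(\Phi(x,w)\Phi(x',w)\big) \le \bE\Phi^2, \qquad
\bE m_{uv}^2 \le \bE\Phi^2.
\end{equation}

Changing one bit of $(x,w)$ changes each $N_{a,b}$ by at most $R$. It therefore multiplies $\Phi$ by a factor $1+O(\frac{\log n}{n})$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} bounds the variance of a function of independent variables by the sum of the mean squared changes under resampling one variable. It gives $\operatorname{Var}\Phi=O(\frac{\log^2 n}{n})\,\bE\Phi^2$. Thus $\bE\Phi^2 \le (1+o(1))(\bE\Phi)^2$, and \eqref{eq_Phi} yields the two upper bounds.

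For the lower bound, keep the two terms of $\Phi$ with $a=-b$. In these terms $N_{a,b}$ counts the sets $f$ with $x_f \ne w_f$, so its mean is $\kappa\binom{n-2}{D-1}$. By Jensen's inequality and $p\lambda \to 0$,
\begin{equation*}
\bE\Phi \ge \tfrac12(1-p)^{\kappa\binom{n-1}{D-1}}=\big(\tfrac12-o(1)\big)e^{-\kappa\lambda}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}(c)]
Here $\lambda=O(\log n)$, and Lemma \ref{lem_bias} gives $\tau \to \infty$. By the shift symmetry, the product $\wh{X}(S_1) \cdots \wh{X}(S_j)$ has mean zero unless every vertex lies in an even number of the $S_i$. Since $X=\sum_S \wh{X}(S)$ and $M=\sum_v m_v$, we get
$$
\bE M^2=\bE(XM)=\tau, \qquad \bE(XM^2)=\tau+\sum_{u \ne v}\bE(m_um_vm_{uv}) \le \tau+(1+o(1))\tau^2.
$$
Together with $\bE X=1$, this gives $\bE\big(X(M-\tau)^2\big)=o(\tau^2)$. Therefore
$$
\bE\min(X,1) \le \bP\Big(M>\frac{\tau}{2}\Big)+\bE\Big(X;\ M \le \frac{\tau}{2}\Big)
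\le \frac{4}{\tau}+\frac{4}{\tau^2}\,\bE\big(X(M-\tau)^2\big) \to 0.
$$
So $X \to 0$ in probability, and $2^{-n}\sum_z \min(X(z),1) \to 0$ in probability. The latter shows that the empirical measure tends to $\delta_0$. It also gives the remaining assertion, since $1-2^{-n}\sum_z \min(X(z),1)$ is the total variation distance from the uniform distribution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_iff}]
If $c_n$ is not bounded below, then $X \to 0$ in probability along a subsequence, and both properties fail. Suppose that $c_n$ is bounded below. Theorem \ref{thm_general}, applied along subsequences, shows that every moment of $X$ is bounded. The Paley--Zygmund inequality then gives anticoncentration.

If $c_n \to +\infty$, then $X$ converges in distribution to $\xi$ by Theorem \ref{main thm}(a). Otherwise $e^{-c_n} \to t \in (0,\infty)$ along a subsequence. For $k=2$, each $\partial W_P$ is nonempty by Lemma \ref{lem_cost}. So along this subsequence $\bE X^2$ has a limit larger than $\mu_2$. Since $\bE X^3$ is bounded, $X$ does not converge in distribution to $\xi$.
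\end{proof}

\section{Extending to state designs} \label{Sec7}

We finish with the proof of Theorem \ref{main thm_design}. The factor $2$ in its threshold arises because the overlap of two independent states involves the gates of both circuits.

\begin{proof}[Proof of Theorem \ref{main thm_design}]
Suppose first that $2\kappa\lambda-\log n \to +\infty$, and let $F'$ be an independent copy of $F$. Then $F-F'$ is the phase of a circuit of the same type with gate probability $1-(1-p)^2$. Its parameter is $\tilde\lambda=(2-p)\lambda$. If $\kappa\lambda \le 2\log n$, then $\tilde\lambda=2\lambda-o(1)$. Otherwise $\kappa\tilde\lambda \ge 2\log n$. Hence $\kappa\tilde\lambda-\log n \to +\infty$.

The number $|\langle\psi_{F'}|\psi_F\rangle|^2$ is the probability of the outcome $0$ for this circuit. By Theorem \ref{main thm_moment},
$$
\tr\Psi_k^2=\bE|\langle\psi_{F'}|\psi_F\rangle|^{2k}=(k!+o(1))2^{-kn}.
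$$
The state $\Psi_k$ is supported on the symmetric subspace, which has dimension $d_k=\binom{2^n+k-1}{k} \sim 2^{kn}/k!$. The state $\Psi_k^{\mathrm{Haar}}$ is the maximally mixed state on that subspace. Therefore
$$
\big\|\Psi_k-\Psi_k^{\mathrm{Haar}}\big\|_1^2 \le d_k\big\|\Psi_k-\Psi_k^{\mathrm{Haar}}\big\|_2^2=d_k\tr\Psi_k^2-1 \to 0.
$$

Now suppose that $2\kappa\lambda-\log n \to -\infty$. Partial traces do not increase the trace distance, so we may take $k=2$. By Lemma \ref{lem_bias},
$$
\tau^2/n \ge \big(\tfrac14-o(1)\big)ne^{-2\kappa\lambda} \to \infty.
$$
Let $\mathsf{X}_v$ be the bit flip on qubit $v$, and consider the observable $O=\sum_v \mathsf{X}_v \otimes \mathsf{X}_v$ on two copies. By \eqref{eq_fourier}, we have $\langle\psi_F|\prod_{v \in S}\mathsf{X}_v|\psi_F\rangle=\wh{X}(S)$. So Lemma \ref{lem_bias} gives
$$
\tr(O\Psi_2)=\tau, \qquad \tr(O^2\Psi_2)=n+\sum_{u \ne v}\bE m_{uv}^2 \le (1+o(1))\tau^2.
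$$
On the other hand, $\tr((Q \otimes Q)\Psi_2^{\mathrm{Haar}})=(2^n+1)^{-1}$ for every Pauli operator $Q$ other than the identity. Hence $\tr(O^2\Psi_2^{\mathrm{Haar}})=O(n)=o(\tau^2)$. By Chebyshev's inequality, a measurement of $O$ exceeds $\tau/2$ with probability $1-o(1)$ in the state $\Psi_2$, and with probability $o(1)$ in the state $\Psi_2^{\mathrm{Haar}}$. The trace distance therefore tends to $1$.
\end{proof}

\end{document}
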